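\documentclass[reprint,onecolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Diffusion with interactions nonlocal in both space and time: Positivity, random walk models and stochastic resetting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A generalized diffusion equation is studied in which each spatial operator carries its own memory kernel, so that the usual subordination argument is unavailable. We prove that its solution is a probability distribution, for any number of terms and in any dimension, when the spatial and temporal symbols are complete Bernstein functions ordered in the same way. We then answer the question of Trajanovski \textit{et al.} about the underlying coupled continuous time random walk. For a long-range interaction with its own memory no such walk exists, even as a limit. For an interaction with a finite jump rate we give a necessary and sufficient condition. The ordered equations are generated instead by an ageing walk, which also determines the stationary state under resetting. For power-law kernels the ordering is exactly the condition for this walk to exist, and we find parameter ranges outside it in which the solution takes negative values.
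\end{abstract}

\maketitle

\section{Introduction}

Transport in a complex medium often combines several mechanisms, for instance short diffusive steps and rare long relocations. Each mechanism may have its own memory. A kinetic equation for such a system is easily written as a sum of terms, one per mechanism, and is easily solved in Fourier-Laplace space. It is much harder to decide whether the solution is non-negative. If it is not, the equation describes no random motion.

Non-negativity is well understood when all terms share one memory kernel or one spatial operator. The transformed solution then has the separable form $f(s)/\{s[f(s)+g(\kappa)]\}$, and is handled by subordination or by a continuous time random walk (CTRW)~\cite{metzler,smc,ms}. Distributed order equations~\cite{cgs}, equations with general time and space derivatives~\cite{sin}, and the recent treatments in Refs.~\cite{angelani,khor} belong to this setting. Terms that are nonlocal in both variables have been analysed through Green's functions in the quantum context~\cite{spl}, where positivity is not at issue.

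Trajanovski, Petreska, G\'orska, Kocarev and Sandev~\cite{source} added a spatially nonlocal interaction to the fractional diffusion equation with memory. For this model, which is still separable, they obtained a subordination formula, an uncoupled CTRW and the nonequilibrium stationary state (NESS) under resetting. They also proposed a non-separable version, in which the interaction has a second memory kernel. They left its random walk model open, expecting a coupled CTRW. We know of no earlier result on the positivity or the walk model of that version.

Here we treat the non-separable equation, with any number of terms. Our main result, Theorem~\ref{thm:main}, proves positivity and gives a stochastic representation under an ordering condition. For power laws the condition says that an operator with longer jumps must have at least as long a memory. Two ingredients are borrowed. The first is a sign property of stable polynomials, a known reformulation~\cite{pemantle} of Stahl's theorem~\cite{stahl}, formerly the Bessis-Moussa-Villani conjecture. The second is uniform stick-breaking, which Pitman and Uribe Bravo used to represent L\'evy processes~\cite{pub}. The new step is to show that ordered kinetic equations are limits of equations governed by stable polynomials.

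Section~\ref{Sec2} introduces the model and proves the main theorem. Section~\ref{Sec3} decides when a coupled CTRW exists and constructs the ageing walk. Resetting is added in Section~\ref{Sec4}. Section~\ref{Sec5} treats long-range interactions and gives the converse results, and Section~\ref{Sec6} concludes. The tools from the literature are stated in two appendices.

\section{The Model and Its Solution}\label{Sec2}

The equation proposed in Ref.~\cite{source} is
\begin{equation}\label{model}
\int_0^t\gamma(t-\tau)\frac{\partial}{\partial\tau}u(x,\tau)\,d\tau
=\D\frac{\partial^\alpha}{\partial|x|^\alpha}u(x,t)
-\int_0^t\varphi(t-\tau)\int_{-\infty}^{\infty}K(x-\xi)u(\xi,\tau)\,d\xi\,d\tau ,
\end{equation}
with $u(x,0)=\delta(x)$, $\D>0$, and the Riesz derivative of symbol $-|\kappa|^\alpha$, $0<\alpha\le2$. A tilde denotes the Fourier transform and a hat the Laplace transform. We take $\tilde K\not\equiv0$ to be the exponent of a symmetric L\'evy process. The kernels $\gamma$ and $\varphi$ may be distributions, with $\hat\gamma$ and $\hat\varphi$ smooth and positive for $s>0$. The solution is defined by
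\begin{equation}\label{sol}
\tilde{\hat U}(\kappa,s)=\frac{\hat\gamma(s)}{s\hat\gamma(s)+\D|\kappa|^\alpha+\hat\varphi(s)\tilde K(\kappa)} .
\end{equation}
The case solved in Ref.~\cite{source} is $\hat\varphi=1$.

We embed Eq.~(\ref{model}) in a larger family. Let $Z$ be a symmetric L\'evy process in $\mathbb R^d$, with $\E\,e^{\imath\kappa\cdot Z(\omega)}=e^{-\omega\chi(\kappa)}$. Let $f_j$ and $g_j$, $j=1,\dots,N$, be nonzero complete Bernstein functions (CBFs, see Appendix~\ref{appA}) with
\begin{equation}\label{norm}
f_j(\infty)=\infty,\qquad g_j(0+)=0 .
\end{equation}
Then $1/f_j$ is the Laplace transform of a locally integrable kernel $m_j(t)$, and we consider
\begin{equation}\label{general}
\tilde u(\kappa,t)+\sum_{j=1}^N g_j(\chi(\kappa))\int_0^t m_j(t-\tau)\,\tilde u(\kappa,\tau)\,d\tau=1 .
\end{equation}
This Volterra equation has a unique locally bounded solution. Its Laplace transform is $1/\Phi(s,\chi(\kappa))$, where
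\begin{equation}\label{Phi}
\Phi(s,z)=s\,[1+S(s,z)],\qquad S(s,z)=\sum_{j=1}^N\frac{g_j(z)}{f_j(s)} .
\end{equation}
We also write $L=\log(1+S)$.

\begin{definition}[{\bf Ordered equations}]
For nonzero CBFs write $f\preceq g$ if $g/f$ is a CBF, constants included. Equation~(\ref{general}) is ordered if its terms can be labelled so that
\begin{equation}\label{order}
f_1\preceq f_2\preceq\dots\preceq f_N\qquad\text{and}\qquad g_1\preceq g_2\preceq\dots\preceq g_N .
\end{equation}
\end{definition}

For powers with exponents in $(0,1]$, the relation $s^a\preceq s^b$ means $a\le b$.

The usual argument writes $1/\Phi=\int_0^\infty e^{-\omega\Phi}d\omega$ and needs $\Phi$ to be a Bernstein function of both variables jointly. This generally fails here, because a term such as $z^as^{1-\mu}$ with $\mu<1$ has a positive mixed derivative. The next lemma shows that the logarithm has the required signs.

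\begin{lemma}\label{lem:key}
Under condition~(\ref{order}), for all $k,l\ge1$ and $s,z>0$,
\begin{equation}\label{signs}
(-1)^{k+l-1}\,\partial_s^k\partial_z^l L(s,z)\ge0 .
\end{equation}
\end{lemma}

\begin{pf}
We do not use Eq.~(\ref{norm}) in this proof. Let $s$ and $z$ lie in the open upper half-plane, and put
\[
\theta_j=\mathrm{Im}\log f_j(s),\qquad \phi_j=\mathrm{Im}\log g_j(z),\qquad \theta_0=\phi_0=0 .
\]
By Eqs.~(\ref{order}) and (\ref{argf}),
\[
0=\theta_0\le\theta_1\le\dots\le\theta_N<\pi,\qquad 0=\phi_0\le\phi_1\le\dots\le\phi_N<\pi .
\]
The $N+1$ terms of $1+S$ are nonzero and have arguments $\phi_j-\theta_j$, $j=0,\dots,N$. For $i<j$, both $\phi_j-\phi_i$ and $\theta_j-\theta_i$ lie in $[0,\pi)$, so
\[
|(\phi_j-\theta_j)-(\phi_i-\theta_i)|<\pi .
\]
All terms therefore lie in a sector of opening less than $\pi$. Hence $1+S(s,z)\ne0$.

Suppose first that all $f_j$ and $g_j$ are rational, with zeros and poles in $(-\infty,0]$. Let $Q_1(s)$ be the product of the monic numerators of the $f_j$, and $Q_2(z)$ the product of the monic denominators of the $g_j$. Then
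\[
P(s,z)=Q_1(s)Q_2(z)\,[1+S(s,z)]
\]
is a real polynomial. It is positive for $s,z>0$, and has no zero with $\mathrm{Im}\,s>0$ and $\mathrm{Im}\,z>0$. Lemma~\ref{lem:stable} of Appendix~\ref{appB} gives the inequalities~(\ref{signs}) for $\log P$. The factors $Q_1$ and $Q_2$ do not affect mixed derivatives of the logarithm, so the inequalities hold for $L$.

In general, Lemma~\ref{lem:approx} of Appendix~\ref{appA} provides rational CBFs that keep the order~(\ref{order}) and converge to $f_j$ and $g_j$ locally uniformly off $(-\infty,0]$. The corresponding logarithms converge to $L$ uniformly in a complex neighbourhood of any point with $s,z>0$. Their derivatives converge too, which proves Eq.~(\ref{signs}).
\end{pf}

The \emph{uniform stick-breaking} of $[0,t]$ is the sequence
\begin{equation}\label{sticks}
\ell_n=t\,V_1\cdots V_{n-1}(1-V_n),\qquad n\ge1,
\end{equation}
where the $V_n$ are independent and uniform on $(0,1)$.

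\begin{theorem}[{\bf Positivity and subordination}]\label{thm:main}
Let Eq.~(\ref{general}) be ordered.

(i) There is a measurable family of probability measures $\rho_\ell$ on $[0,\infty)$, $\ell>0$, whose transforms $\bar\rho(\ell,z)=\int e^{-z\omega}\rho_\ell(d\omega)$ satisfy
\begin{equation}\label{rho}
\int_0^\infty e^{-s\ell}\,\bar\rho(\ell,z)\,d\ell=\partial_s\log\Phi(s,z).
\end{equation}

(ii) Given the sticks~(\ref{sticks}), draw independent $\omega_n$ with laws $\rho_{\ell_n}$. Then $\Omega_t=\sum_n\omega_n$ is almost surely finite, and its law $h_t$ gives the solution for every $t>0$:
\begin{equation}\label{subord}
\tilde u(\kappa,t)=\int_{[0,\infty)}e^{-\omega\chi(\kappa)}\,h_t(d\omega).
\end{equation}
Thus $u(\cdot,t)$ is a probability distribution, namely the law of $Z(\Omega_t)$ with $Z$ independent of $\Omega_t$.

(iii) If some $g_j$ is unbounded, then $\Omega_t>0$ almost surely. In that case $u(\cdot,t)$ is a probability density function (PDF) whenever $Z(\omega)$ has a density for all $\omega>0$.
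\end{theorem}

\begin{pf}
(i) Put $R=\partial_s\log\Phi=1/s+\partial_sL$. For $l\ge1$ and $k\ge0$, Lemma~\ref{lem:key} gives $(-1)^{k+l}\partial_s^k\partial_z^lR\ge0$.

For $l=0$, note that $\Phi(s,z)=s+\sum_jg_j(z)\,s/f_j(s)$ is a CBF of $s$. Let $\eta_z$ be its phase function. Then Eq.~(\ref{exprep}) gives
\begin{equation}\label{Rphase}
R(s,z)=\int_0^\infty\frac{\eta_z(y)}{(s+y)^2}\,dy ,
\end{equation}
so the same inequalities hold for $l=0$.

Hence $R$ is completely monotone in $(s,z)$. By the two-variable Bernstein theorem, it is the Laplace transform of a positive measure $\varrho(d\ell,d\omega)$ on $[0,\infty)^2$. Since $g_j(0+)=0$, we have $R(s,0+)=1/s$, so the $\ell$-marginal of $\varrho$ is Lebesgue measure. Disintegrating $\varrho=d\ell\,\rho_\ell(d\omega)$ proves (i).

(ii) Fix $z>0$ and let
\[
v(t,z)=\E\,e^{-z\Omega_t}=\E\prod_n\bar\rho(\ell_n,z),
\]
allowing $\Omega_t=\infty$ for the moment. Since $f_j(\infty)=\infty$, we have $L(\infty,z)=0$. Integrating $1/s-R=-\partial_sL$ from $s$ to $\infty$ gives
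\begin{equation}\label{frullani}
L(s,z)=\int_0^\infty e^{-s\ell}\,[1-\bar\rho(\ell,z)]\,\frac{d\ell}{\ell}.
\end{equation}
The stick $\ell_n$ has density $\log^{n-1}(t/\ell)/[t\,(n-1)!]$ on $(0,t)$, and these densities sum to $1/\ell$. The inequality $1-\prod a_n\le\sum(1-a_n)$, valid for $a_n\in[0,1]$, now yields
\begin{equation}\label{bound}
0\le1-v(t,z)\le\int_0^t[1-\bar\rho(\ell,z)]\frac{d\ell}{\ell}\le e^{t}L(1,z).
\end{equation}
Letting $z\to0$ shows that $\Omega_t<\infty$ almost surely. Letting $t\to0$ in the convergent integral shows that $v(0+,z)=1$.

Conditioning on the first stick gives
\begin{equation}\label{recursion}
t\,v(t,z)=\int_0^t\bar\rho(\ell,z)\,v(t-\ell,z)\,d\ell .
\end{equation}
In particular, $v$ is continuous in $t$. In Laplace space Eq.~(\ref{recursion}) reads $-\partial_s\hat v=R\,\hat v$, so $\hat v=C(z)/\Phi$. As $s\to\infty$ we have $s\hat v\to1$ and $s/\Phi\to1$, whence $C=1$. By uniqueness of the Laplace transform, $v(t,\chi(\kappa))$ solves Eq.~(\ref{general}). Where $\chi(\kappa)=0$, both sides of Eq.~(\ref{subord}) equal $1$.

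(iii) The function $p(t)=\Pr(\Omega_t=0)=v(t,\infty)$ has Laplace transform $1/\Phi(s,\infty)=0$, so it vanishes almost everywhere. Equation~(\ref{recursion}) gives $tp(t)\le\int_0^tp(\tau)\,d\tau=0$ for every $t>0$.
\end{pf}

\begin{corollary}\label{cor:model}
Let $s\hat\gamma$ and $s\hat\gamma/\hat\varphi$ be unbounded CBFs. The solution of Eq.~(\ref{model}) is a PDF for all $t>0$ in each of the following cases.

(a) $\hat\varphi$ is a CBF, and $\tilde K(\kappa)=g(|\kappa|^\alpha)$ for a CBF $g$ with $g(0+)=0$.

(b) $1/\hat\varphi$ is a CBF, and $\tilde K(\kappa)=\vartheta|\kappa|^\lambda$ with $\vartheta>0$ and $\alpha\le\lambda\le2$.
\end{corollary}

\begin{pf}
In case (a), take $\chi=|\kappa|^\alpha$, $(f_1,g_1)=(s\hat\gamma/\hat\varphi,\,g)$ and $(f_2,g_2)=(s\hat\gamma,\,\D z)$. The function $z/g(z)$ is a CBF, so the terms are ordered. In case (b), take $\chi=|\kappa|^\lambda$, $(f_1,g_1)=(s\hat\gamma,\,\D z^{\alpha/\lambda})$ and $(f_2,g_2)=(s\hat\gamma/\hat\varphi,\,\vartheta z)$.
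\end{pf}

\begin{remark}[{\bf Examples}]
For $\alpha=2$, case (a) covers mixtures of the exponential interactions $K(x)=\delta(x)-\frac b2e^{-b|x|}$, for which $g(z)=z/(z+b^2)$. These include all the power laws $\tilde K=\vartheta|\kappa|^\lambda$, $0<\lambda<2$. The choice $\hat\varphi=(s\hat\gamma)^\nu$, $0\le\nu<1$, is admissible for the Dirac delta, power-law and uniformly distributed order kernels $\gamma$ of Ref.~\cite{source}. The subordination formula of that paper is recovered from Theorem~\ref{thm:main} with $N=1$, $f_1=s\hat\gamma$, $g_1=z$ and $\chi=\D|\kappa|^\alpha+\tilde K$.
\end{remark}

\begin{remark}[{\bf Jointly distributed orders}]
Theorem~\ref{thm:main} also holds for $S=\int_0^1z^{a(\xi)}s^{-\mu(\xi)}\,n(d\xi)$, where $n$ is a finite positive measure and $a,\mu:[0,1]\to(0,1]$ are nondecreasing. Approximating $a$ and $\mu$ uniformly by nondecreasing step functions gives Lemma~\ref{lem:key}. The rest of the proof uses only that $\Phi$ is a CBF of $s$, together with limits of $S$ and $\partial_sS$ that follow from dominated and monotone convergence.
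\end{remark}

\section{CTRW Model}\label{Sec3}

A walker that waits and then jumps, with joint law $\psi(dx,dt)$ of jump and waiting time, has the Montroll-Weiss propagator~\cite{metzler}
\begin{equation}\label{MW}
\tilde{\hat W}(\kappa,s)=\frac{1-\tilde{\hat\psi}(0,s)}{s\,[1-\tilde{\hat\psi}(\kappa,s)]}.
\end{equation}
We say that Eq.~(\ref{model}) \emph{has a CTRW model} if its solution~(\ref{sol}) is the pointwise limit, for $\kappa\in\mathbb R$ and $s>0$, of a sequence of propagators~(\ref{MW}). Any coupling and any rescaling are allowed.

In this section we assume that
\[
f_\gamma(s):=s\hat\gamma(s)=bs+\int_{(0,\infty)}(1-e^{-st})\,\nu_\gamma(dt)
\]
is a Bernstein function. Thus $\nu_\gamma(dt)=-d\gamma(t)$ for $t>0$.

\begin{theorem}[{\bf Existence of a coupled CTRW}]\label{thm:ctrw}
\mbox{}

(i) Let $\tilde K$ be unbounded, and let $\tilde K(\kappa)/|\kappa|^\alpha$ tend to $0$ or to $\infty$ as $|\kappa|\to\infty$. Then Eq.~(\ref{model}) has a CTRW model if and only if $\hat\varphi$ is constant.

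(ii) Let $\tilde K=c\,(1-\tilde p)$, where $c>0$ and $p$ is a symmetric PDF. Then Eq.~(\ref{model}) has a CTRW model if and only if $\varphi=\varphi_0\delta+\varphi_1$, where $\varphi_0\ge0$ and $\varphi_1$ is a measure on $(0,\infty)$ with
\begin{equation}\label{domination}
0\le c\,\varphi_1\le\nu_\gamma .
\end{equation}
\end{theorem}

\begin{pf}
\emph{Necessity.} Given an approximating sequence $\psi_n$, put
\[
\Psi_n(\kappa,s)=\frac{1-\tilde{\hat\psi}_n(\kappa,s)}{1-\tilde{\hat\psi}_n(0,1)} .
\]
The function $F_n=\Psi_n(0,\cdot)$ is Bernstein, hence concave, and $F_n(1)=1$. For $\mathrm{Re}\,s>0$ it follows that
\[
|\partial_s\Psi_n(\kappa,s)|\le F_n'(\mathrm{Re}\,s)\le\max(1,1/\mathrm{Re}\,s).
\]
By Montel's theorem, a subsequence of the $F_n$ converges to a Bernstein function $F>0$. Along this subsequence, for $s>0$,
\[
\Psi_n=\frac{F_n}{s\tilde{\hat W}_n}\;\longrightarrow\;\Psi=F+\D|\kappa|^\alpha\frac{F}{f_\gamma}+\tilde K(\kappa)\frac{F\hat\varphi}{f_\gamma}.
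\]
By Vitali's theorem all $s$-derivatives converge as well.

For $k\ge0$, the function $(-1)^k\partial_s^{k+1}\Psi_n$ is a positive multiple of $\int t^{k+1}e^{\imath\kappa x-st}\psi_n(dx,dt)$. Therefore
\begin{equation}\label{pd}
(-1)^k\partial_s^{k+1}\Psi(\kappa,s)\ \text{ is a continuous positive definite function of }\kappa .
\end{equation}
In particular, $\D|\kappa|^\alpha(F/f_\gamma)'+\tilde K(\kappa)(F\hat\varphi/f_\gamma)'$ is bounded in $\kappa$.

In case (i), $|\kappa|^\alpha$ and $\tilde K$ are unbounded and grow at different rates. Both coefficients must vanish, so $\hat\varphi$ is constant.

In case (ii), boundedness gives $(F/f_\gamma)'=0$. Up to a positive factor, then,
\[
\partial_s\Psi=(f_\gamma'+c\hat\varphi')-c\hat\varphi'\,\tilde p(\kappa).
\]
The first term is the Fourier transform of an atom at $x=0$, and the second is that of an absolutely continuous measure. By Eq.~(\ref{pd}) and Bochner's theorem, both $-\hat\varphi'$ and $f_\gamma'+c\hat\varphi'$ are completely monotone. Since $\hat\varphi>0$, the first statement means that $\varphi$ is a positive measure $\varphi_0\delta+\varphi_1$. The second says that $b+\int te^{-st}(\nu_\gamma-c\varphi_1)(dt)$ is completely monotone, which is Eq.~(\ref{domination}).

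\emph{Sufficiency.} In both cases $\Psi=f_\gamma+\D|\kappa|^\alpha+\hat\varphi\tilde K$ is the Fourier-Laplace exponent of a L\'evy process in space and time. For constant $\hat\varphi$, the two components are independent. In case (ii), the process has the purely spatial exponent $\D|\kappa|^\alpha+\varphi_0\tilde K$, the temporal drift $b$, and the further jump measure
\[
c\,p(x)\,dx\,\varphi_1(dt)+\delta_0(dx)\,(\nu_\gamma-c\varphi_1)(dt)\ \ge0 .
\]
Stopping it at an independent exponential time of mean $1/n$ gives a joint law with $\tilde{\hat\psi}_n=1/(1+\Psi/n)$. Its propagator is
\[
\tilde{\hat W}_n=\frac{f_\gamma}{s\Psi}\,\frac{1+\Psi/n}{1+f_\gamma/n},
\]
which converges to Eq.~(\ref{sol}).
\end{pf}

In case (ii), a pause of length $t$ ends with an interaction jump with probability $c\,(d\varphi_1/d\nu_\gamma)(t)$. This is the coupled walk anticipated in Ref.~\cite{source}. Case (i) shows that no such walk exists for the long-range term $\tilde K=\vartheta|\kappa|^\lambda$, $\lambda\ne\alpha$, unless the second memory is absent. Corollary~\ref{cor:model} therefore produces PDFs that no limit of walks~(\ref{MW}) can produce. They do come from a walk whose waiting times age.

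\begin{definition}[{\bf Ageing walk}]
Cut the time axis into flights at the points of a Poisson process of intensity $dt/t$. A flight that starts at time $t_0$ thus lasts longer than $\ell$ with probability $t_0/(t_0+\ell)$. Given the cuts, the flights contribute independent displacements. A flight that has lasted for a time $\ell$, whether completed or not, contributes a displacement of law $\Lambda_\ell$.
\end{definition}

\begin{proposition}\label{prop:walk}
Every ordered equation~(\ref{general}) gives the one-time distributions of an ageing walk. Moreover, any ageing walk whose one-time distributions solve Eq.~(\ref{general}) has
\begin{equation}\label{flight}
\int_0^\infty e^{-s\ell}\tilde\Lambda_\ell(\kappa)\,d\ell=\partial_s\log\Phi(s,\chi(\kappa)).
\end{equation}
\end{proposition}

\begin{pf}
The last cut before $t$ lies below $y$ with probability $\exp(-\int_y^tdt'/t')=y/t$, and the same holds for each earlier cut relative to its successor. Read backwards from $t$, the flight durations are therefore the sticks~(\ref{sticks}).

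Give each flight its own copy of $Z$ and its own uniform variable $V$. Let its displacement at age $\ell$ be $Z(q_\ell(V))$, where $q_\ell$ is the quantile function of $\rho_\ell$. The position at time $t$ then has the law of $Z(\Omega_t)$, and Theorem~\ref{thm:main} applies.

Conversely, for any ageing walk, conditioning on the current flight gives
\[
t\,\tilde u(\kappa,t)=\int_0^t\tilde\Lambda_\ell(\kappa)\,\tilde u(\kappa,t-\ell)\,d\ell .
\]
Its Laplace transform is Eq.~(\ref{flight}).
\end{pf}

\section{Presence of Stochastic Resetting}\label{Sec4}

Now return the particle to the origin at rate $r$, erasing its memory each time. The renewal equation~\cite{ems,source} is
\begin{equation}\label{renewal}
u_r(x,t)=e^{-rt}u(x,t)+\int_0^tre^{-rt'}u(x,t')\,dt' .
\end{equation}
The associated NESS is $u_r^{st}=\int_0^\infty re^{-rt}u(\cdot,t)\,dt$, with
\begin{equation}\label{ness}
\tilde u_r^{st}(\kappa)=\frac{1}{1+S(r,\chi(\kappa))}.
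\end{equation}
For fixed $r$, the function $S(r,\chi(\cdot))$ is a L\'evy exponent. Hence Eq.~(\ref{ness}) defines a probability distribution whether or not the equation is ordered, and a well-behaved NESS is no evidence that $u$ is non-negative. The ordering appears when different rates are compared.

\begin{proposition}\label{prop:reset}
For an ordered equation, $u_r(\cdot,t)$ is a probability distribution and $\|u_r(\cdot,t)-u_r^{st}\|\le2e^{-rt}$ in the total variation norm. The NESS satisfies
\begin{equation}\label{nessflight}
\tilde u_r^{st}(\kappa)=\exp\left(-\int_0^\infty e^{-r\ell}\,[1-\tilde\Lambda_\ell(\kappa)]\,\frac{d\ell}{\ell}\right).
\end{equation}
For $r'<r$, the NESS at rate $r'$ is obtained from the NESS at rate $r$ by adding a Poisson number of independent flights, with mean $\log(r/r')$.
\end{proposition}

\begin{pf}
By Theorem~\ref{thm:main}, Eq.~(\ref{renewal}) is a mixture of probability distributions. The difference
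\[
u_r(\cdot,t)-u_r^{st}=e^{-rt}u(\cdot,t)-\int_t^\infty re^{-rt'}u(\cdot,t')\,dt'
\]
is a difference of two positive measures, each of mass $e^{-rt}$. This gives the bound.

Equation~(\ref{nessflight}) is Eq.~(\ref{frullani}) at $s=r$. Integrating Eq.~(\ref{flight}) over $r'<s<r$ gives
\begin{equation}\label{ratio}
\frac{\tilde u_{r'}^{st}(\kappa)}{\tilde u_r^{st}(\kappa)}
=\exp\left(-\int_0^\infty\frac{e^{-r'\ell}-e^{-r\ell}}{\ell}\,[1-\tilde\Lambda_\ell(\kappa)]\,d\ell\right).
\end{equation}
This is a compound Poisson characteristic function. By Frullani's integral its total rate is $\log(r/r')$.
\end{pf}

\section{Long-range Nonlocal Term}\label{Sec5}

We return to Eq.~(\ref{model}) on the line, with
\begin{equation}\label{powers}
\tilde K=\vartheta|\kappa|^\lambda,\qquad \hat\gamma=s^{\mu-1},\qquad \hat\varphi=s^{\mu-\beta},
\end{equation}
where $\vartheta>0$, $0<\lambda\le2$ and $0<\mu,\beta\le1$. In terms of Riemann-Liouville derivatives the equation reads
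\begin{equation}\label{twoterm}
\frac{\partial u}{\partial t}=\D\;{}_0D_t^{1-\mu}\frac{\partial^\alpha u}{\partial|x|^\alpha}
+\vartheta\;{}_0D_t^{1-\beta}\frac{\partial^\lambda u}{\partial|x|^\lambda}.
\end{equation}
With $\chi=\kappa^2$ it is of the form~(\ref{general}), and
\[
S=\D|\kappa|^\alpha s^{-\mu}+\vartheta|\kappa|^\lambda s^{-\beta}.
\]
Reference~\cite{source} covers $\beta=\mu$. For these kernels the ordering condition is sharp in the following sense.

\begin{theorem}[{\bf Characterization of the ordered regime}]\label{thm:iff}
For Eq.~(\ref{twoterm}) the following are equivalent.

(a) $(\alpha-\lambda)(\mu-\beta)\ge0$.

(b) The solution gives the one-time distributions of an ageing walk.

(c) For all $0<r'<r$, the NESS $u_{r'}^{st}$ is the convolution of $u_r^{st}$ with a probability distribution.

When these hold, $u(\cdot,t)$ is a mixture of centred Gaussians, and hence a positive, symmetric and unimodal PDF.
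\end{theorem}

\begin{pf}
Condition (a) is the order~(\ref{order}) for the pairs $(s^\mu,\D z^{\alpha/2})$ and $(s^\beta,\vartheta z^{\lambda/2})$. Theorem~\ref{thm:main} and Proposition~\ref{prop:walk}, with $Z$ a Brownian motion, give (b) and the final statement. If (b) holds, then Eq.~(\ref{flight}) gives Eq.~(\ref{ratio}), and hence (c).

Suppose that (c) holds and (a) fails. By the symmetry between the two terms we may assume $\alpha>\lambda$ and $\mu<\beta$. By (c), the ratio $\phi_r=\tilde u_{r/2}^{st}/\tilde u_r^{st}$ is the characteristic function of a random variable $Y_r$. It tends to $2^{-\mu}$ as $|\kappa|\to\infty$.

Let $G$ be a standard Gaussian variable. Then $\E\,\phi_r(aG)=\E\,e^{-a^2Y_r^2/2}$ is nonincreasing in $a>0$ and tends to $2^{-\mu}$. Therefore
\begin{equation}\label{atom}
\E\,\phi_r(aG)\ge2^{-\mu}\qquad\text{for all }a,r>0 .
\end{equation}
Choose $a=a_r$ by $\D a_r^\alpha r^{-\mu}=\vartheta a_r^\lambda r^{-\beta}$. As $r\to0$, both $a_r$ and this common value diverge. So for $k\ne0$,
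\[
\phi_r(a_rk)\longrightarrow\frac{|k|^\alpha+|k|^\lambda}{2^\mu|k|^\alpha+2^\beta|k|^\lambda}<2^{-\mu}.
\]
Since $0<\phi_r\le1$, dominated convergence contradicts Eq.~(\ref{atom}).
\end{pf}

\begin{remark}[{\bf Explicit flight law}]
Equations~(\ref{Rphase}) and (\ref{flight}) give, for almost every $\ell$,
\[
\tilde\Lambda_\ell(\kappa)=\frac{\ell}{\pi}\int_0^\infty e^{-\ell y}\,
\arg\left[-y+\D|\kappa|^\alpha y^{1-\mu}e^{\imath\pi(1-\mu)}+\vartheta|\kappa|^\lambda y^{1-\beta}e^{\imath\pi(1-\beta)}\right]dy ,
\]
with the argument taken in $[0,\pi]$. For $\vartheta=0$ this reduces to $1-\mu+\mu E_\mu(-\D|\kappa|^\alpha\ell^\mu)$, where $E_\mu$ is the Mittag-Leffler function.
\end{remark}

Without the ordering, positivity itself can be lost.

\begin{theorem}[{\bf Loss of positivity}]\label{thm:neg}
\mbox{}

(i) In Eq.~(\ref{model}) let $\alpha=2$ and $\tilde K=\vartheta|\kappa|^\lambda$, with general kernels $\gamma$ and $\varphi$. Suppose that $A(s)=s\hat\gamma(s)+\vartheta\hat\varphi(s)$ is not nondecreasing. Then for all sufficiently small $\lambda>0$ the solution is not non-negative.

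(ii) The solution of Eq.~(\ref{twoterm}) is not non-negative if $\mu<\beta=1$ and $\lambda<\alpha/2$.
\end{theorem}

\begin{pf}
If $u\ge0$, then $\hat U(x,s)$ is nonincreasing in $s$. By Parseval's identity, for $s_1<s_2$ and every non-negative Schwartz function $\zeta(x)$,
\begin{equation}\label{test}
\int\big[\tilde{\hat U}(\kappa,s_1)-\tilde{\hat U}(\kappa,s_2)\big]\,\tilde\zeta(\kappa)\,d\kappa\ge0 .
\end{equation}
We show that this inequality fails in both cases.

(i) Choose $s_1<s_2$ with $A(s_1)>A(s_2)$. The function $\tilde{\hat U}$ is bounded by $1/s$. As $\lambda\to0$ it converges, for $\kappa\ne0$, to $\hat\gamma/(A+\D\kappa^2)$. This limit is the Fourier transform of
\[
B(x,s)=\frac{\hat\gamma(s)}{2\sqrt{\D A(s)}}\exp\left(-|x|\sqrt{A(s)/\D}\right).
\]
For large $|x|$ we have $B(x,s_1)<B(x,s_2)$. Take a nonzero $\zeta\ge0$ supported in that region. By dominated convergence, Eq.~(\ref{test}) fails for all small $\lambda$.

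(ii) Put $q=1-\mu>0$, so that $\tilde{\hat U}=(s+\vartheta|\kappa|^\lambda+\D|\kappa|^\alpha s^q)^{-1}$. For $0<\varepsilon<1$ define $a$ by $\D a^\alpha\varepsilon^q=\vartheta a^\lambda$. Then $a\to\infty$ as $\varepsilon\to0$, and
\[
\vartheta a^\lambda\,\tilde{\hat U}(ak,\varepsilon\sigma)
=\frac{1}{\varepsilon\sigma/(\vartheta a^\lambda)+|k|^\lambda+\sigma^q|k|^\alpha}\le|k|^{-\lambda}.
\]
The bound is locally integrable because $\lambda<1$.

Apply Eq.~(\ref{test}) with $s_1=\varepsilon^2$, $s_2=\varepsilon$ and a rescaled test function, and let $\varepsilon\to0$. We obtain $\int J\tilde\zeta\,dk\ge0$ for every non-negative Schwartz function $\zeta$, where
\[
J(k)=\frac1{|k|^\lambda}-\frac1{|k|^\lambda+|k|^\alpha}=\frac{|k|^{\alpha-2\lambda}}{1+|k|^{\alpha-\lambda}} .
\]
This function is even, bounded and continuous. Taking $\zeta(x)=(1-\cos x)\,e^{-\delta x^2}$ and letting $\delta\to0$ gives $J(0)\ge J(1)$. But $J(0)=0$ and $J(1)=1/2$.
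\end{pf}

\begin{corollary}\label{cor:sharp}
Let $\alpha=2$. The solution of Eq.~(\ref{twoterm}) is a PDF for every $\lambda\in(0,2)$ if and only if $\beta\le\mu$.
\end{corollary}

\begin{pf}
For $\beta\le\mu$ use Theorem~\ref{thm:iff}. For $\beta>\mu$, the function $A=s^\mu+\vartheta s^{\mu-\beta}$ decreases near $s=0$, so Theorem~\ref{thm:neg}(i) applies.
\end{pf}

\begin{remark}[{\bf Natural kernels can fail}]
If $\varphi$ is a non-negative kernel not concentrated at $t=0$, then $\hat\varphi$ is strictly decreasing. For $\alpha=2$ and any $\gamma$, positivity is then lost for large $\vartheta$ and small $\lambda$. Part (ii) gives an explicit instance: adding a memoryless L\'evy flight term with $\lambda<1$ to the subdiffusion equation produces negative values, whatever the coefficients. In contrast, adding a L\'evy flight term with memory to the ordinary diffusion equation always produces a PDF.
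\end{remark}

\section{Summary and Future Directions}\label{Sec6}

We have extended the subordination formula, the walk model and the stationary state of Ref.~\cite{source} to equations in which every spatial operator has its own memory. When the spatial and temporal symbols are ordered alike, the solution is a probability distribution and is generated by an ageing walk. The coupled CTRW sought in Ref.~\cite{source} exists for finite-rate interactions exactly under condition~(\ref{domination}). It does not exist for long-range interactions with $\lambda\ne\alpha$ and a second memory. For power laws, the ordering is equivalent both to the existence of the ageing walk and to a convolution relation between stationary states. For $\alpha=2$ it is also equivalent to positivity for all L\'evy indices $\lambda$.

Some questions remain. For a fixed pair of kernels the ordering is not necessary for positivity, as the walks of Theorem~\ref{thm:ctrw}(ii) show. We have not determined the sign of the solution of Eq.~(\ref{twoterm}) when $(\alpha-\lambda)(\mu-\beta)<0$ and Theorem~\ref{thm:neg} does not apply. Theorem~\ref{thm:ctrw} concerns the Montroll-Weiss scheme~(\ref{MW}), and says nothing about walks that jump first or have internal states. Finally, the equation fixes only one-time distributions. First-passage and search properties will therefore depend on which process is chosen to realize it.

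\appendix

\section{Complete Bernstein Functions}\label{appA}

A smooth function on $(0,\infty)^n$ is completely monotone if each partial derivative of total order $k\ge0$ has the sign $(-1)^k$ or vanishes. By Bernstein's theorem, in one or several variables, this holds exactly when the function is the Laplace transform of a positive measure on $[0,\infty)^n$; see, e.g., Ref.~\cite{scott}. A Bernstein function is a non-negative function on $(0,\infty)$ with a completely monotone derivative.

We use the following facts from Chapters 6 and 7 of Ref.~\cite{ssv}. A nonzero function $f$ is a CBF if and only if
\begin{equation}\label{exprep}
\log f(s)=\log f(1)+\int_0^\infty k_s(y)\,\eta(y)\,dy,\qquad k_s(y)=\frac1{1+y}-\frac1{s+y},
\end{equation}
for a measurable \emph{phase function} $0\le\eta\le1$. This function is unique almost everywhere, and $\pi\eta(y)=\arg f(-y+\imath0)$. Positive linear combinations of CBFs are CBFs. If $f\not\equiv0$ is a CBF, then so is $s/f(s)$. If it is also unbounded, then $1/f$ is the Laplace transform of a completely monotone function.

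By Eq.~(\ref{exprep}), $f\preceq g$ holds exactly when the phase functions satisfy $\eta_f\le\eta_g$ almost everywhere. The same order underlies Marchal's subordinators with nested ranges; see Ref.~\cite{deng}. For $\mathrm{Im}\,s>0$,
\begin{equation}\label{argf}
\mathrm{Im}\log f(s)=\int_0^\infty\frac{\mathrm{Im}\,s}{|s+y|^2}\,\eta(y)\,dy\in[0,\arg s],
\end{equation}
and this quantity is nondecreasing with respect to $\preceq$.

\begin{lemma}[{\bf Order-preserving approximation}]\label{lem:approx}
To each nonzero CBF $f$ one can assign rational CBFs $f^{(n)}$, with zeros and poles in $(-\infty,0]$, such that $f^{(n)}\to f$ locally uniformly on $\mathbb C\setminus(-\infty,0]$, and such that $f\preceq g$ implies $f^{(n)}\preceq g^{(n)}$.
\end{lemma}

\begin{pf}
For $0\le i<n^2$ let $a_i=i/n$, $I_i=[a_i,a_i+1/n)$ and $b_i=a_i+\int_{I_i}\eta\,dy$. Let $\eta^{(n)}$ be the indicator function of $\bigcup_i[a_i,b_i)$. A larger $\eta$ gives a larger $\eta^{(n)}$, so the order is preserved. Inserting $\eta^{(n)}$ in Eq.~(\ref{exprep}) gives
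\[
f^{(n)}(s)=f(1)\prod_i\frac{(s+a_i)(1+b_i)}{(s+b_i)(1+a_i)} .
\]
The difference $\eta^{(n)}-\eta$ is bounded by $1$ in modulus and has zero integral on each $I_i$. Hence
\[
|\log f^{(n)}(s)-\log f(s)|\le\frac1n\int_0^\infty|\partial_yk_s(y)|\,dy+\int_n^\infty|k_s(y)|\,dy .
\]
The right-hand side tends to zero locally uniformly in $s$.
\end{pf}

\section{Stable Polynomials and Stahl's Theorem}\label{appB}

A real polynomial $P(s,z)$ is called real stable if it has no zero with $\mathrm{Im}\,s>0$ and $\mathrm{Im}\,z>0$. We use two published theorems.

\begin{theorem}[{\bf Helton-Vinnikov~\cite{hv}; Borcea-Br\"and\'en~\cite{bb}}]\label{thm:hv}
A real stable polynomial of degree $n\ge1$ in two variables can be written as $\pm\det(sA+zB+C)$, where $A$, $B$ and $C$ are real symmetric $n\times n$ matrices and $A$ and $B$ are positive semidefinite.
\end{theorem}

\begin{theorem}[{\bf Stahl~\cite{stahl}, in the form of Lieb and Seiringer~\cite{ls}}]\label{thm:stahl}
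If $A$ and $B$ are positive semidefinite matrices and $m\ge1$ is an integer, then all coefficients of the polynomial $\mathrm{Tr}\,(xA+yB)^m$ are non-negative.
\end{theorem}

The following consequence is essentially known; see Section 7.3 of Ref.~\cite{pemantle}. We give the proof for the form needed here.

\begin{lemma}\label{lem:stable}
Let $P$ be real stable and positive for $s,z>0$. Then $(-1)^{k+l-1}\partial_s^k\partial_z^l\log P\ge0$ for $s,z>0$ and $k+l\ge1$.
\end{lemma}

\begin{pf}
The claim is trivial for constant $P$. Otherwise write $P=\pm\det M$ with $M(s,z)=sA+zB+C$, as in Theorem~\ref{thm:hv}.

Since $P$ has degree $n$, the polynomial $\det(sA+zB)$ is not identically zero. So $A$ and $B$ have no common null vector, and $A+B$ is positive definite. Hence $M(s,s)$ is positive definite for large $s$. The determinant of $M$ does not vanish on the connected quadrant $s,z>0$, so $M$ is positive definite throughout it.

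Fix a point $(s,z)$ of the quadrant. The matrices $A'=M^{-1/2}AM^{-1/2}$ and $B'=M^{-1/2}BM^{-1/2}$ are positive semidefinite. For small $x$ and $y$,
\[
\log\frac{P(s+x,z+y)}{P(s,z)}=\log\det(I+xA'+yB')=\sum_{m\ge1}\frac{(-1)^{m-1}}{m}\,\mathrm{Tr}\,(xA'+yB')^m .
\]
By Theorem~\ref{thm:stahl}, the coefficient of $x^ky^l$ has the sign $(-1)^{k+l-1}$ or vanishes.
\end{pf}

\end{document}
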